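\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bC}{\mathbf C}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Amalgamable diagram shapes of arbitrary size}
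\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen proved that, for a finitely generated category $\bI$, the amalgamation property (AP) and the joint embedding property (JEP) guarantee a cocone over every $\bI$-shaped diagram exactly when $\bI$ is upward-simply-connected. We classify the shapes with this property among all small categories: they are the upward-simply-connected ones with a finitely generated final subcategory. We also solve the corresponding problems for elementary classes and for abstract elementary classes. In elementary classes, upward-simple-connectedness suffices in every cardinality. In abstract elementary classes it does not suffice even for countable posets; the correct posets are those built from directed posets by iterated transfinite gluing along ideals. Among upward-simply-connected posets with bounded joins, these are characterized by a single forbidden configuration.
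\end{abstract}

\section{Introduction}

Many constructions in model theory start from a class of structures and embeddings satisfying two conditions, both of which make sense in any category $\bC$:
\begin{itemize}
\item the \defn{amalgamation property (AP)}: each span $B\leftarrow A\to C$ can be completed to a commutative square;
\item the \defn{joint embedding property (JEP)}: $\bC$ is nonempty, and any two objects map to a common object.
\end{itemize}
The diagrams that one wants to complete are often infinite. The class, too, often has further properties: an elementary class satisfies compactness, and an abstract elementary class (AEC) has directed colimits.

\begin{question}
For which small categories $\bI$ do the AP and the JEP guarantee a cocone over every $\bI$-shaped diagram? How does the answer change for elementary classes, and for AECs?
\end{question}

For \emph{finitely generated} $\bI$, Chen \cite{Ch} proved that the answer is: exactly when $\bI$ is upward-simply-connected. This is an analogue of Par\'e's theorem \cite{P} on colimits built from pushouts. Chen also showed, for every small $\bI$, that upward-simple-connectedness is equivalent to the existence of cocones in the category $\Inj$ of sets and injections. Finite generation cannot simply be deleted from Chen's theorem: the poset $\omega$ is upward-simply-connected and has the AP and the JEP, but its identity diagram has no cocone.

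We answer all three parts of the Question, with no assumption on $\bI$.

\begin{theorem}\label{thm:general}
For a small category $\bI$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\bI$-shaped diagrams have cocones in all categories with the AP and the JEP.
\item[(ii)] $\bI$-shaped diagrams have cocones in $\Inj$, and the Yoneda embedding has a cocone in the category of finitely presentable presheaves on $\bI$.
\item[(iii)] $\bI$ is upward-simply-connected and has a finitely generated final subcategory.
\end{enumerate}
For a poset $\bI$, one may add:
\begin{enumerate}
\item[(iv)] $\bI=\dn p_1\cup\dots\cup\dn p_n$ for some $p_1,\dots,p_n$ such that each $\dn p_k\cap\bigcup_{j<k}\dn p_j$ is empty or has a greatest element.
\end{enumerate}
\end{theorem}

The next theorem identifies what upward-simple-connectedness gives by itself. We write $\cM(\bI)$ and $\cP(\bI)$ for the monic reflection and the poset reflection of $\bI$ (see Section~\ref{sec:prelims}).

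\begin{theorem}\label{thm:local}
For a small category $\bI$, the following are equivalent:
\begin{enumerate}
\item[(i)] For every $\bI$-shaped diagram in a category with the AP and the JEP, the restriction to each finitely generated subcategory of $\bI$ has a cocone.
\item[(ii)] $\bI$-shaped diagrams of embeddings have cocones in all elementary classes with the AP and the JEP.
\item[(iii)] $\bI$ is upward-simply-connected.
\item[(iv)] $\cM(\bI)$ is a preorder, and all upsets of $\cP(\bI)$ are simply-connected.
\item[(v)] $\cM(\bI)$ is a preorder, and $\cP(\bI)$ is unicoherent (Definition~\ref{def:uni}).
\end{enumerate}
\end{theorem}

One might expect directed colimits to be enough to assemble the partial cocones in (i) into a whole one. They are not, and most of the paper goes into finding out exactly when they are.

\begin{theorem}\label{thm:aec}
For a small category $\bI$, the following are equivalent:
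\begin{enumerate}
\item[(i)] $\bI$-shaped diagrams have cocones in all monic categories with the AP, the JEP and directed colimits. (If $\bI$ is a poset, ``monic'' may be omitted.)
\item[(ii)] $\bI$-shaped diagrams have cocones in all AECs with the AP and the JEP. (It is enough to test AECs with L\"owenheim--Skolem number at most $|\cP(\bI)|+\aleph_0$.)
\item[(iii)] $\cM(\bI)$ is a preorder, and $\cP(\bI)$ is a transfinite forest (Definition~\ref{def:forest}).
\end{enumerate}
If any two elements of $\cP(\bI)$ with an upper bound have a join, one may add:
\begin{enumerate}
\item[(iv)] $\bI$ is upward-simply-connected, and $\cP(\bI)$ has no ladder (Definition~\ref{def:ladder}).
\end{enumerate}
\end{theorem}

The three classes of shapes are distinct, already for countable posets. The poset $\omega$ satisfies the conditions of Theorem~\ref{thm:aec} but not those of Theorem~\ref{thm:general}. The closed intervals of a linear order $L$, under reverse inclusion, always satisfy the conditions of Theorem~\ref{thm:local}, and satisfy those of Theorem~\ref{thm:aec} iff $L$ is scattered. It follows that the last class has no Borel description.

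Besides \cite{Ch}, we draw on several earlier ideas. The finiteness condition in Theorem~\ref{thm:general} is dual to Par\'e's \emph{L-finiteness} \cite{P}; see also \cite{Be}. Condition (iv) there is a form of the running intersection property, and the passage from chordality to global consistency is classical for measures \cite{V} and databases \cite{BFMY}. Our convex sets are close to the induced-path convexity of \cite{FJ}. Gluing sequences are an order-theoretic version of the simplicial decompositions of infinite graphs developed by Halin and Diestel; see \cite{Di}, and \cite{PRS} for recent work on chordal graphs. The equivalence of (iii) and (iv) in Theorem~\ref{thm:aec} is modelled on Hausdorff's analysis of scattered linear orders \cite{H}.

Section~\ref{sec:prelims} collects background and some geometry of posets. Sections~\ref{sec:local} and~\ref{sec:general} prove Theorems~\ref{thm:local} and~\ref{thm:general}. Section~\ref{sec:forests} shows that transfinite forests are closed under retracts, which Section~\ref{sec:aec} uses to prove the equivalence of (i)--(iii) in Theorem~\ref{thm:aec}. Section~\ref{sec:ladders} treats ladders, and Section~\ref{sec:def} definability.

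\section{Preliminaries}\label{sec:prelims}

Our terminology follows \cite{ML} and \cite{Ch}. We allow empty structures, and use choice freely, also in large categories.

A category is \defn{monic} if all its arrows are monomorphisms. The \defn{monic reflection} $\cM(\bI)$ is the quotient of $\bI$ by the least congruence with monic quotient. The \defn{poset reflection} $\cP(\bI)$ is obtained by preordering the objects by the existence of an arrow and identifying equivalent objects. A category is \defn{simply-connected} if the groupoid it freely generates has no distinct parallel arrows; connectedness is not required. It is \defn{upward-simply-connected} if all endomorphisms are idempotent in the inverse category that it freely generates subject to its arrows becoming monic. We use this notion only through the following results.

\begin{theorem}[{Chen \cite[\S\S3--5]{Ch}}]\label{thm:chen}
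Let $\bI$ be a small category.
\begin{enumerate}
\item[(a)] $\bI$ is upward-simply-connected iff all diagrams $\bI\to\Inj$ have cocones.
\item[(b)] In that case $\cM(\bI)$ is a preorder, and all upward-closed full subcategories of $\bI$ are simply-connected.
\item[(c)] If $\bC$ has the AP, then the relation $f\sim g\iff\exists h\,(hf=hg)$ on parallel arrows is a congruence, and $\cM(\bC)=\bC/{\sim}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:reduce}
A diagram of shape $\cP(\bI)$ has the same cocones as its composite with $\bI\to\cP(\bI)$. So $\cP(\bI)$ is upward-simply-connected whenever $\bI$ is. If $\cM(\bI)$ is a preorder, then it is equivalent to $\cP(\bI)$, and every $\bI$-shaped diagram in a monic category is isomorphic to such a composite.
\end{remark}

A subcategory $\bJ\subseteq\bI$ is \defn{final} if the comma category $I/\bJ$ is connected (in particular, nonempty) for all $I\in\bI$. Every cocone over the restriction of a diagram to $\bJ$ then extends to the whole diagram \cite[IX.3]{ML}.

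An \defn{AEC} \cite{Ba} is a class of structures in a fixed language, partially ordered by a refinement $\preceq$ of the substructure relation, with both the class and the order invariant under isomorphism, such that:
\begin{itemize}
\item if $A\subseteq B$ and $A,B\preceq C$, then $A\preceq B$;
\item the union of a nonempty $\preceq$-chain is in the class, and is its least upper bound for $\preceq$;
\item for some infinite cardinal $\mu$ at least the size of the language, each subset $X$ of a member $B$ lies in some $A\preceq B$ with $|A|\le|X|+\mu$.
\end{itemize}
The least such $\mu$ is the \defn{L\"owenheim--Skolem number}. With the isomorphisms onto $\preceq$-substructures as arrows, an AEC is a monic category with directed colimits.

\subsection{Unicoherent posets}

Let $P$ be a poset. We write $\up X$ and $\dn X$ for the upset and the downset generated by $X$. A subset is \defn{connected} if it is nonempty and any two of its elements are joined inside it by a zigzag of comparabilities. A \defn{region} is a connected upset, and the \defn{boundary} of a region $E$ is the downset $\partial E=\dn E\setminus E$. An \defn{ideal} is a directed downset; \emph{we count the empty set as an ideal}. A set is \defn{subdirected} if it is contained in an ideal. The following observations will be used freely.
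\begin{itemize}
\item Two nonempty upsets with connected union intersect.
\item A connected set which meets both a region $E$ and its complement meets $\partial E$.
\item For a downset $D$, the components of $P\setminus D$ are the regions $E$ disjoint from $D$ with $\partial E\subseteq D$. For any region $E$ with $\partial E\subseteq D$, the components of $E\setminus D$ are components of $P\setminus D$.
\item An ideal which meets a region $E$ is contained in $\dn E$.
\end{itemize}
Two elements are \defn{compatible} if they have an upper bound in $P$. The words \defn{clique} and \defn{path} refer to the graph joining distinct compatible elements. A path is \defn{induced} if only its consecutive vertices are adjacent.

\begin{definition}\label{def:uni}
A poset is \defn{unicoherent} if the intersection of any two regions is connected or empty. (The word is borrowed from continuum theory.)
\end{definition}

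\begin{lemma}\label{lem:uni}
Let $P$ be unicoherent.
\begin{enumerate}
\item[(a)] A nonempty finite family of pairwise intersecting regions intersects in a region.
\item[(b)] If $E$ is a region and $a,b\in\partial E$ have no upper bound in $\partial E$, then $\up a\cap\up b\subseteq E$.
\item[(c)] If $U,V$ are disjoint regions, then $\dn U\cap\dn V$ is a clique.
\item[(d)] The compatibility graph is chordal, i.e., has no induced cycle of length at least $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $U,V,W$ intersect pairwise, then $(U\cup V)\cap W$ is connected, so $U\cap W$ meets $V\cap W$. We may therefore replace two members of the family by their intersection and induct.

(b) If $\up a\cap\up b$ is nonempty, then by (a) it is a region meeting $E$. It misses $\partial E$, so it lies in $E$.

(c) For $a,b\in\dn U\cap\dn V$, the region $V\cup\up a\cup\up b$ meets $U$ in $(U\cap\up a)\cup(U\cap\up b)$. These two nonempty upsets must intersect.

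(d) Given an induced cycle $v_1,\dots,v_n$ with $n\ge4$, apply (c) to $\up v_1$ and $\up\{v_3,\dots,v_{n-1}\}$. This makes $v_2,v_n$ compatible, a contradiction.
\end{proof}

\subsection{Convex sets and gluing}

\begin{definition}
A downset $D\subseteq P$ is \defn{convex}, written $D\preceq P$, if $D\cap U$ is connected or empty for every region $U$ of $P$.
\end{definition}

\begin{lemma}\label{lem:convex}
Let $P$ be any poset.
\begin{enumerate}
\item[(a)] Ideals are convex, and $\preceq$ is transitive. If $A\subseteq B\subseteq P$ and $A\preceq P$, then $A\preceq B$. Convex subsets of unicoherent posets are unicoherent.
\item[(b)] A convex set which meets each of two intersecting regions meets their intersection.
\item[(c)] The union of a chain of convex subsets of $P$ is convex. If $P$ is the union of a $\preceq$-chain of posets, then each of them is convex in $P$, and $P$ is unicoherent if they all are.
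\item[(d)] Suppose $P=B\cup C$, where $B,C$ are downsets and $A=B\cap C$ is convex in both. Then $B,C\preceq P$, and $P$ is unicoherent if $B$ and $C$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first sentence is immediate. The others hold because each region $V$ of a subposet is the trace of the region $\up V$ of $P$.

(b) Its intersection with the union of the two regions is connected.

(c) The first sentence is immediate. For the second, let $A$ be in the chain, $U$ a region of $P$, and $x,y\in U\cap A$. A zigzag from $x$ to $y$ in $U$ lies in some $B\succeq A$ in the chain. The component of $U\cap B$ containing it is a region of $B$, so has connected trace on $A$. Thus $A\preceq P$. If all members $A$ are unicoherent and $U,V$ are regions, then $U\cap V$ is the increasing union of the connected or empty sets $U\cap V\cap A$.

(d) Take a zigzag in a region $U$ with both ends in $B$. A maximal stretch of it outside $B$ is flanked by two elements of $A$. These lie in one component of $U\cap C$, so can be joined in $U\cap A$. Hence $B\preceq P$, and likewise $C\preceq P$. Now let $B,C$ be unicoherent and $U,V$ be regions. Each of $U\cap V\cap B$ and $U\cap V\cap C$ is connected or empty. If both are nonempty, then $U$ and $V$ both meet $A$, so $U\cap V$ meets $A$ by (b). Thus $U\cap V$ is connected.
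\end{proof}

In particular, if a region $E$ has an ideal as its boundary, then $\dn E$ and $P\setminus E$ are convex.

\begin{lemma}\label{lem:boundary}
Let $P$ be unicoherent and $D\subseteq P$ a downset.
\begin{enumerate}
\item[(a)] $D$ is convex iff $\partial E$ is an ideal for every component $E$ of $P\setminus D$.
\item[(b)] $D$ is convex iff it contains every induced path with ends in $D$, and an upper bound for every two compatible elements of $D$.
\item[(c)] If $D$ is convex, then a subset of $D$ is subdirected in $D$ iff it is subdirected in $P$.
\item[(d)] If $D,D'$ are convex, $E$ is a component of $P\setminus D$, and $\partial E\subseteq D'\subseteq\dn E$, then $D\cap D'=\partial E$ and $D\cup D'$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D$ be convex and $a,b\in\partial E$. The region $E\cup\up a\cup\up b$ has connected trace on $D$, so $a,b$ have an upper bound in $D$. By Lemma~\ref{lem:uni}(b) they have one in $\partial E$. Conversely, take a zigzag in a region with both ends in $D$. Each maximal stretch outside $D$ is flanked by two elements of some $\partial E$, and can be replaced by an upper bound of these in $\partial E$.

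(b) Let $D$ be convex. The upper bounds exist by Lemma~\ref{lem:convex}(b). If a path with ends in $D$ leaves $D$, then a maximal stretch outside $D$ lies in one component $E$ and is flanked by two elements of the ideal $\partial E$. So the path is not induced. Conversely, let $U$ be a region and $x,y\in D\cap U$. A shortest path from $x$ to $y$ within $U$ is induced, hence lies in $D$. Inserting upper bounds from $D$ turns it into a zigzag in $D\cap U$.

(c) If an ideal $Q$ of $P$ is not contained in $D$, then it meets a component $E$ of $P\setminus D$, and $Q\cap D$ is contained in the ideal $\partial E\subseteq D$. The converse is clear.

(d) The equality is clear. Every component of $P\setminus(D\cup D')$ is a component of $P\setminus D$ or of $P\setminus D'$, so (a) applies.
\end{proof}

For a sequence of sets $(D_\xi)$ indexed by ordinals, put $D_{<\xi}=\bigcup_{\eta<\xi}D_\eta$ and $D_{\le\xi}=D_{<\xi}\cup D_\xi$.

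\begin{definition}\label{def:forest}
A \defn{gluing sequence} for $P$ is a sequence $(D_\xi)_{\xi<\delta}$ of downsets with union $P$ such that each $D_\xi\cap D_{<\xi}$ is an ideal. The \defn{transfinite forests} form the least class of posets which contains the directed posets and the empty poset, and contains every poset with a gluing sequence whose terms are in the class.
\end{definition}

By Lemma~\ref{lem:convex} and induction, the sets $D_\xi$ and $D_{<\xi}$ in a gluing sequence are convex in $P$, and transfinite forests are unicoherent.

\begin{lemma}\label{lem:glue}
Let $\bC$ have the AP and the JEP, let $F:P\to\bC$, and let $(D_\xi)_{\xi<\delta}$ be a gluing sequence such that every $F|D_\xi$ has a cocone. Suppose either that $\bC$ has directed colimits, or that $\delta$ is finite and each nonempty $D_\xi\cap D_{<\xi}$ has a greatest element. Then $F$ has a cocone.
\end{lemma}
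\begin{proof}
We construct a chain $(X_\xi)_{\xi\le\delta}$ in $\bC$ and cocones over $F|D_{<\xi}$ with vertices $X_\xi$, compatible with the arrows of the chain. Take any object as $X_0$, and take colimits at limit stages. At a successor stage, let $Y$ be the vertex of a cocone over $F|D_\xi$, and let $Q=D_\xi\cap D_{<\xi}$. If $Q=\emptyset$, apply the JEP to $X_\xi,Y$. Otherwise $F|Q$ has a colimit, over which we amalgamate $X_\xi$ and $Y$. The two resulting cocones with vertex $X_{\xi+1}$ agree on $Q$. They combine, because every comparable pair in $D_{\le\xi}$ lies in $D_{<\xi}$ or in $D_\xi$.
\end{proof}

\section{Finite subdiagrams}\label{sec:local}

Here we prove Theorem~\ref{thm:local}. A finite subposet of an upward-simply-connected poset need not be upward-simply-connected (adjoin a greatest element to any finite poset), so we cannot just apply Chen's theorem to it. We work with the compatibility graph of the ambient poset instead.

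\begin{lemma}\label{lem:sc-uni}
If all upsets of $P$ are simply-connected, then $P$ is unicoherent.
\end{lemma}
\begin{proof}
Suppose $U,V$ are regions and $U\cap V$ is the disjoint union of nonempty upsets $A,B$. For $p\le q$ in $U\cup V$, let $c(p,q)\in\mathbb Z/2$ be $1$ iff $p\notin U$ and $q\in B$. Then $c=0$ on $U$, while $c(p,q)=1_B(q)-1_B(p)$ on $V$. So $c$ is a functor $U\cup V\to\mathbb Z/2$. Fix $a\in A$ and $b\in B$. A zigzag from $a$ to $b$ in $U$ has value $0$, and one in $V$ has value $1$. Hence $U\cup V$ is not simply-connected.
\end{proof}

\begin{proposition}\label{prop:local}
Let $P$ be unicoherent, $\bC$ a monic category with the AP and the JEP, and $F:P\to\bC$. Then $F|S$ has a cocone for every finite $S\subseteq P$.
\end{proposition}
\begin{proof}
For a nonempty finite clique $A$, the set $U_A$ of its upper bounds is a region, by Lemma~\ref{lem:uni}(a). Call a family $(f_a:F(a)\to X)_{a\in A}$ \emph{good} if for some $u\in U_A$ there are $h:X\to Y$ and $g:F(u)\to Y$ with
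\begin{equation}\label{eq:good}
h\circ f_a=g\circ F(a,u)\qquad(a\in A).
\end{equation}
Then \emph{every} $u\in U_A$ admits such $h,g$. Indeed, we can pass from $u$ to a smaller $v\in U_A$ by replacing $g$ with $g\circ F(v,u)$, and to a larger $v$ by amalgamating $g$ with $F(u,v)$; and $U_A$ is connected. Nonempty subfamilies of good families are good. A good family also stays good after composition with any $k:X\to X'$, as one sees by amalgamating $h$ with $k$.

We show by induction on $|S|$ that there is a family $(f_a:F(a)\to X)_{a\in S}$ which is good on every nonempty clique in $S$. For $S=\emptyset$ take any $X$. Otherwise, we use Dirac's theorem \cite{D} that a nonempty finite chordal graph has a vertex whose neighbours form a clique. Let $v\in S$ be such a vertex, with set of neighbours $A\subseteq S\setminus\{v\}$. Take a family for $S\setminus\{v\}$, pick $u\in U_{A\cup\{v\}}$, and choose $h,g$ as in \eqref{eq:good}, using the JEP if $A=\emptyset$. The arrows $h\circ f_a$ for $a\ne v$, together with $g\circ F(v,u)$, form the required family, since every clique of $S$ containing $v$ lies in $A\cup\{v\}$.

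For $a\le b$ in $S$, apply \eqref{eq:good} to $\{a,b\}$ with $u=b$. This gives $h\circ f_a=h\circ f_b\circ F(a,b)$. As $h$ is monic, the family is a cocone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i)$\Rightarrow$(ii): Let $F$ be a diagram of models of a theory $T$. Introduce constants $c_{I,x}$ for $x\in F(I)$. Add to $T$ the atomic diagrams of all $F(I)$, and the equations $c_{I,x}=c_{J,F(i)(x)}$ for $i:I\to J$. The resulting theory is finitely satisfiable by (i), and a model of it is a cocone.

(ii)$\Rightarrow$(iii): Sets form an elementary class with the AP and the JEP; use Theorem~\ref{thm:chen}(a).

(iii)$\Rightarrow$(iv)$\Rightarrow$(v): Use Theorem~\ref{thm:chen}(b), Remark~\ref{rmk:reduce} and Lemma~\ref{lem:sc-uni}.

(v)$\Rightarrow$(i): We reduce to the monic case as in \cite[\S5]{Ch}. Let $F:\bI\to\bC$, and let $\bJ\subseteq\bI$ be finitely generated. The monic category $\bC/{\sim}$ of Theorem~\ref{thm:chen}(c) inherits the AP and the JEP. By Remark~\ref{rmk:reduce} and Proposition~\ref{prop:local}, there are $f_I:F(I)\to X$ for $I\in\bJ$ with $f_I\sim f_J\circ F(i)$ for all $i:I\to J$ in $\bJ$. Composing all the $f_I$ with a suitable arrow turns any one of these relations into an equality and preserves the others. Doing so once for each generator of $\bJ$ gives a cocone.
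\end{proof}

\section{General diagrams}\label{sec:general}

We turn to Theorem~\ref{thm:general}. The next lemma is essentially part of \cite[Proposition~7]{P}; we include a proof for completeness.

\begin{lemma}\label{lem:final}
If the Yoneda embedding of $\bI$ has a cocone whose vertex is a finitely presentable presheaf, then $\bI$ has a finitely generated final subcategory.
\end{lemma}
\begin{proof}
Such a cocone is a map $1\to X$ from the terminal presheaf, with $X$ finitely presentable. For finitely generated $\bJ\subseteq\bI$, let $W_\bJ$ be the presheaf sending $I$ to the set of components of $I/\bJ$. The directed colimit of the $W_\bJ$ is $1$, because $f:I\to J$ is connected to $1_I$ as soon as $\bJ$ contains $f$. So $X\to1$ factors through some $W_\bJ$, and we obtain $\sigma:1\to W_\bJ$.

For each object $J\in\bJ$, choose an arrow $s_J:J\to J'$, with $J'\in\bJ$, representing $\sigma_J$. Let $\bJ'$ be generated by $\bJ$ and these finitely many arrows; it has the same objects as $\bJ$. Each object $f:I\to J$ of $I/\bJ'$ is connected to $s_J\circ f$, which lies in the component $\sigma_I$ by naturality. So $I/\bJ'$ is connected.
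\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i)$\Rightarrow$(ii): Both categories have the AP and the JEP, the second because it has finite colimits.

(ii)$\Rightarrow$(iii): Use Theorem~\ref{thm:chen}(a) and Lemma~\ref{lem:final}.

(iii)$\Rightarrow$(i): Theorem~\ref{thm:local} gives a cocone over the final subcategory, and it extends to $\bI$.

Now let $\bI=P$ be a poset. Then (iv)$\Rightarrow$(i) follows from Lemma~\ref{lem:glue}.

(iii)$\Rightarrow$(iv): The poset $P$ is unicoherent, and has a finite subset $S$ such that $S\cap\up x$ is connected for all $x\in P$. Suppose we have chosen $p_1,\dots,p_k\in S$ (initially $k=0$) so that $D=\dn\{p_1,\dots,p_k\}$ is convex. If $D\ne P$, let $E$ be a component of $P\setminus D$. For $x\in\partial E$, the connected set $S\cap\up x$ meets both $E$ and $D$, hence meets $\partial E$. So the ideal $\partial E$ has a finite cofinal subset, and is therefore empty or has a greatest element. Choose $p_{k+1}\in S\cap E$ above all of $\partial E$. By Lemma~\ref{lem:boundary}(d), $D\cap\dn p_{k+1}=\partial E$ and $D\cup\dn p_{k+1}$ is convex. The process stops because $S$ is finite.
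\end{proof}

\begin{remark}
As in \cite{Ch}, omitting the JEP from (i) of Theorem~\ref{thm:general} or~\ref{thm:aec} amounts to requiring in addition that $\bI$ be connected. A connected diagram lands in one component of $\bC$, and each component of a category with the AP has the JEP. For necessity, map $\bI$ to the discrete category of its components.
\end{remark}

\section{Transfinite forests}\label{sec:forests}

The aim of this section is to show that retracts of transfinite forests are transfinite forests. The difficulty is that the trace of an ideal on a retract is subdirected but need not be directed. We therefore weaken the notion of gluing so that it passes to subsets, and then show that for unicoherent posets the weaker notion generates nothing new.

\begin{definition}
A \defn{decomposition} of a subset $Z\subseteq P$ is a sequence $(Z_\xi)$, indexed by an ordinal, of downsets of $Z$ with union $Z$, such that for each $\xi$:
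\begin{enumerate}
\item[(D1)] $Z_\xi\cap Z_{<\xi}$ is subdirected in $P$;
\item[(D2)] every element of $Z_{<\xi}$ compatible in $P$ with an element of $Z_\xi\setminus Z_{<\xi}$ belongs to $Z_\xi$.
\end{enumerate}
The \defn{rank} $r_P(Z)$ is defined by recursion: $r_P(Z)\le\alpha$ iff $Z$ is subdirected or has a decomposition with all $r_P(Z_\xi)<\alpha$. If there is no such ordinal $\alpha$, then $r_P(Z)=\infty$.
\end{definition}

Restricting decompositions shows that $Z'\subseteq Z$ implies $r_P(Z')\le r_P(Z)$. The rank of $Z$ depends only on its order and on which of its subsets are subdirected. So by Lemma~\ref{lem:boundary}(c), $r_D(D)=r_P(D)$ whenever $D$ is convex in a unicoherent $P$.

\begin{proposition}\label{prop:rank}
A poset $P$ is a transfinite forest iff it is unicoherent and $r_P(P)<\infty$.
\end{proposition}
\begin{proof}
A gluing sequence is a decomposition. Indeed, compatible elements $x\in D_\xi\setminus D_{<\xi}$ and $y\in D_{<\xi}$ have an upper bound in the convex set $D_{\le\xi}$, which must lie in $D_\xi$; so $y\in D_\xi$. The forward implication follows by induction.

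For the converse we induct on $\alpha=r_P(P)$. If $\alpha=0$, then $P$ is an ideal. Otherwise fix a decomposition $(Z_\xi)$ of $P$ with all $r_P(Z_\xi)<\alpha$. Let $\rho(p)$ be the least $\xi$ with $p\in Z_\xi$, and for every ordinal $\xi$ let $Y_\xi$ be the downset $\{p:\rho(p)<\xi\}$. Call a region $E$ \emph{aligned} if $\rho(s)\le\rho(e)$ for all $s\in\partial E$ and $e\in E$.

\medskip\noindent
\textbf{Step 1.} \emph{If $E$ is a region and $\beta=\min\rho(E)$, then $\dn E\cap Y_{\beta+1}\subseteq Z_\beta$. Consequently every component of every $P\setminus Y_\gamma$ has subdirected boundary.}

It suffices to consider $y\in\dn E$ with $\rho(y)<\beta$. Take a shortest path $y=x_0,x_1,\dots,x_n$ with $x_1,\dots,x_n\in E$ and $\rho(x_n)=\beta$. Let $\xi=\max_k\rho(x_k)$, and suppose $\xi>\beta$. A maximal stretch of the path on which $\rho=\xi$ is flanked by two vertices, which lie in $Z_\xi\cap Z_{<\xi}$ by (D2). They are compatible by (D1), so the path can be shortened, a contradiction. Hence $\rho(x_1)=\beta$, and $y\in Z_\beta$ by (D2). If $E$ is a component of $P\setminus Y_\gamma$, then $\gamma\le\beta$, so $\partial E\subseteq Z_\beta\cap Z_{<\beta}$ and (D1) applies.

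\medskip\noindent
\textbf{Step 2.} \emph{Let $C$ be a component of $P\setminus Y_\gamma$. There is an ideal $Q_C$ with $\partial C\subseteq Q_C\subseteq\dn C$ such that all components of $C\setminus Q_C$ are aligned. If $\partial C$ is an ideal, we can and do take $Q_C=\partial C$.}

The last sentence holds because $C$ is aligned. In general, consider sequences $(C_\xi)_{\gamma\le\xi<\delta}$ such that $C_\gamma=C$, each $C_\xi$ is a component of $P\setminus Y_\xi$, and
\[
C_\xi\supseteq C_\eta,\qquad \partial C_\xi\subseteq\partial C_\eta\qquad(\xi\le\eta).
\]
Since $Y_\xi=P$ for large $\xi$, there is such a sequence which cannot be extended. Fix one. We claim that some ideal $Q$ satisfies
\begin{equation}\label{eq:Q}
Q\subseteq Y_\delta,\qquad \partial C_\xi\subseteq Q\subseteq\dn C_\xi\quad(\gamma\le\xi<\delta).
\end{equation}
The downset $K=\bigcup_\xi\partial C_\xi$ satisfies these inclusions, so suppose it is not an ideal. Choose $a,b\in K$ with no upper bound in $K$, and put $U=\up a\cap\up b$. By Step~1, each finite subset of $K$ has an upper bound in $P$. Hence $U$ is a region and $K\subseteq\dn U$. By Lemma~\ref{lem:uni}(b), $U\subseteq C_\xi$ for all sufficiently large $\xi<\delta$, and so for all $\xi$ in the sequence.

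If $\delta$ were a limit, then $U$ would miss $Y_\delta$, and the component of $P\setminus Y_\delta$ containing $U$ would extend the sequence. So $\delta=\eta+1$, and $K=\partial C_\eta$ is contained in an ideal $Q$ by Step~1. This ideal meets $U$, so $Q\subseteq\dn C_\eta$. If $Q$ had an element outside $Y_\delta$, that element would lie in $C_\eta$. Its component $C_\delta$ in $P\setminus Y_\delta$ would then satisfy $C_\delta\subseteq C_\eta$ and $K\subseteq Q\cap Y_\delta\subseteq\partial C_\delta$, again extending the sequence. This proves \eqref{eq:Q}.

Put $Q_C=Q$. Let $E$ be a component of $C\setminus Q$, hence of $P\setminus Q$. Suppose $s\in\partial E$ and $e\in E$ satisfy $\rho(e)<\rho(s)=\xi$. Since $e\in C$ and $s\in Q$, we have $\gamma<\xi<\delta$ and $s\in\dn C_\xi\setminus Y_\xi=C_\xi$. Thus $E$ meets $C_\xi$ at an element above $s$, whereas $e\notin C_\xi$. So $E$ meets $\partial C_\xi\subseteq Q$, a contradiction.

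\medskip\noindent
\textbf{Step 3.} \emph{Let $E$ be an aligned region whose boundary is an ideal. There is a convex transfinite forest $D$ with $\partial E\subsetneq D\subseteq\dn E$ such that all components of $E\setminus D$ are aligned.}

Let $\beta=\min\rho(E)$ and $Z=\dn E\cap Y_{\beta+1}$. Then $Z$ meets $E$, it contains $\partial E$ by alignment, and $r_P(Z)<\alpha$ by Step~1. Let $C$ range over the components of $E\setminus Y_{\beta+1}$. These are components of $P\setminus Y_{\beta+1}$ with $\partial C\subseteq Z$. Put
\[
D=Z\cup\bigcup_C Q_C.
\]
The components of $P\setminus D$ inside $E$ are the components of the sets $C\setminus Q_C$. They are aligned, and each is a component of some $P\setminus Q_C$. The remaining components of $P\setminus D$ are components of $P\setminus\partial E$. As ideals are convex, Lemma~\ref{lem:boundary}(a) shows that $D$ is convex, hence unicoherent. By the induction hypothesis, it remains to show that $r_P(D)<\alpha$.

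Appending the ideals $Q_C$, in any well-order, to a decomposition of $Z$ gives a decomposition of $D$. Indeed, $Q_C$ meets the union of the earlier terms in $\partial C$, and any element outside $C$ which is compatible with an element of $C$ lies in $\partial C$. So $r_P(D)\le\max(r_P(Z),1)$, which suffices if $\alpha>1$.

If $\alpha=1$, then $Z$ is subdirected. If every $\partial C$ is an ideal, then $D=Z$. Otherwise, by Lemma~\ref{lem:uni}(b), each $\partial C$ which is not an ideal contains $a,b$ with $\up a\cap\up b\subseteq C$. Since finite subsets of $Z$ have upper bounds, there is only one such $C$, and it satisfies $Z\subseteq\partial C$. Then $D=Q_C$. In both cases $r_P(D)=0$.

\medskip\noindent
\textbf{Step 4.} We construct a gluing sequence $(D_\xi)$ of transfinite forests, keeping $D_{<\xi}$ convex and all components of $P\setminus D_{<\xi}$ aligned. These conditions hold for $\xi=0$. If $D_{<\xi}\ne P$, apply Step~3 to a component $E$ of its complement to obtain $D_\xi$. By Lemma~\ref{lem:boundary}(d), $D_\xi\cap D_{<\xi}$ is the ideal $\partial E$, and the conditions persist.

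At a limit $\xi$, convexity follows from Lemma~\ref{lem:convex}(c). If $E$ is a component of $P\setminus D_{<\xi}$ and $s\in\partial E$, then $s\in D_{<\eta}$ for some $\eta<\xi$. So $s$ is in the boundary of the aligned component of $P\setminus D_{<\eta}$ containing $E$. Thus $E$ is aligned. The sets $D_{<\xi}$ increase strictly, so they eventually exhaust $P$.
\end{proof}

\begin{corollary}\label{cor:closure}
Transfinite forests are closed under:
\begin{enumerate}
\item[(a)] convex subsets;
\item[(b)] retracts by monotone maps;
\item[(c)] unions of $\preceq$-chains;
\item[(d)] unions $B\cup C$ of two downsets whose intersection is convex in both.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) A convex subset is unicoherent and has no larger rank.

(b) Let $W$ be a transfinite forest, and let $\sigma:P\to W$ and $\lambda:W\to P$ be monotone with $\lambda\sigma=1_P$. For regions $U,V$ of $P$ we have $U\cap V=\lambda(\up\sigma U\cap\up\sigma V)$, so $P$ is unicoherent. The map $\sigma$ is an order embedding. Since monotone maps preserve subdirected sets, $X\subseteq P$ is subdirected iff $\sigma X$ is. Hence $r_P(P)=r_W(\sigma P)\le r_W(W)<\infty$.

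(c) Pass to a well-ordered cofinal subchain $(A_\xi)$. Then $A_{<\xi}\preceq A_\xi$. For each component $E$ of $A_\xi\setminus A_{<\xi}$, the boundary $\partial E$ in $A_\xi$ is an ideal, so $\dn E$ is convex in $A_\xi$ and is a transfinite forest by (a). These sets $\dn E$, well-ordered so that $\xi$ is nondecreasing, form a gluing sequence for the union.

(d) In the same way, list $B$ and then the sets $\dn E$ for the components $E$ of $C\setminus B$.
\end{proof}

\section{Abstract elementary classes}\label{sec:aec}

We now build, out of transfinite forests themselves, an AEC which tests a given poset $P$.

\begin{definition}
Let $\cK_P$ be the class of transfinite forests $W$ equipped with a monotone map $\lambda:W\to P$ which is injective on every clique. We regard these as structures for $\le$ and unary predicates naming the fibres of $\lambda$. We order them by $A\preceq B$ iff $A$ is a convex substructure of $B$.
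\end{definition}

\begin{proposition}\label{prop:aec}
$\cK_P$ is an AEC with the AP and the JEP, and its L\"owenheim--Skolem number is $\mu=|P|+\aleph_0$.
\end{proposition}
\begin{proof}
All the axioms except the L\"owenheim--Skolem axiom follow from Lemma~\ref{lem:convex}(a),(c) and Corollary~\ref{cor:closure}(c).

Given $A\preceq B,C$ with $B\cap C=A$, equip $B\cup C$ with the union of the two orders and of the two labellings. This is a poset in which $B$ and $C$ are downsets. Any compatible pair is already compatible in $B$ or in $C$, so the labelling is injective on cliques. By Corollary~\ref{cor:closure}(d) and Lemma~\ref{lem:convex}(d), it is an amalgam in $\cK_P$. The case $A=\emptyset$ gives the JEP.

Let $W\in\cK_P$. Its cliques, and in particular its principal ideals, have size at most $\mu$. We claim that there are at most $\mu$ induced paths between any $x,y\in W$. If $x,y$ are compatible, there is just one. Otherwise, take two such paths, with second vertices $u,u'$. Their vertices from the third onward generate a region disjoint from $\up x$, so $u,u'$ are compatible by Lemma~\ref{lem:uni}(c). Thus the possible second vertices form a clique. Induction on length, for all pairs $x,y$ at once, gives at most $\mu$ induced paths of each length. This proves the claim.

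Given $X\subseteq W$, close it downward, under induced paths, and under a chosen upper bound for each compatible pair. The result has size at most $|X|+\mu$. It is convex by Lemma~\ref{lem:boundary}(b), and belongs to $\cK_P$ by Corollary~\ref{cor:closure}(a).
\end{proof}

\begin{proof}[Proof of the equivalence of (i)--(iii) in Theorem~\ref{thm:aec}]
Let $P=\cP(\bI)$. Clearly (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii): Since $\Inj$ is an AEC with L\"owenheim--Skolem number $\aleph_0$, Theorem~\ref{thm:chen} shows that $\cM(\bI)$ is a preorder. The sets $\dn p$, labelled by their inclusions into $P$, form a diagram $P\to\cK_P$ under inclusion. By (ii) and Remark~\ref{rmk:reduce}, it has a cocone $(f_p:\dn p\to W)_p$. Put $\sigma(p)=f_p(p)$. For $p\le q$ we have $\sigma(p)=f_q(p)\le\sigma(q)$. Also $\lambda\sigma=1_P$, since embeddings preserve labels. By Corollary~\ref{cor:closure}(b), $P$ is a transfinite forest.

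(iii)$\Rightarrow$(i): By Lemma~\ref{lem:glue} and induction, $P$-shaped diagrams have cocones in every category, monic or not, with the AP, the JEP and directed colimits. Now apply Remark~\ref{rmk:reduce}.
\end{proof}

For shapes which are not posets, the word ``monic'' in Theorem~\ref{thm:aec}(i) is needed, as the next example shows. We do not classify the shapes obtained when it is omitted.

\begin{example}
Let $\bJ$ be the free category on the graph with vertex set $\omega_1$ and an edge $\alpha\to\beta$ whenever $\alpha<\beta$. Form $\bI$ by adding two objects $a,b$, each receiving exactly one arrow from each object of $\bJ$. Then $\cM(\bI)$ is $\omega_1$ with two incomparable points on top, which is a transfinite forest.

In a directed diagram in $\bJ$, the paths issuing from a fixed index are linearly ordered by extension, hence countable in number. So every $X$ in the category $\Ind(\bJ)$ of directed colimits of representable presheaves has countable support $\supp X=\{\alpha:X(\alpha)\ne\emptyset\}$. Let $\bC$ consist of $\Ind(\bJ)$ and one further object $*$. The arrows $X\to *$ are the functions $\supp X\to\mathbb Z/2$. The arrows $*\to *$ form the group $G$ of countably supported functions $\omega_1\to\mathbb Z/2$. There are no arrows $*\to X$, and composition is by restriction and addition.

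Every object maps to $*$, and $G$ acts transitively on its arrows to $*$. So $\bC$ has the AP and the JEP. It has directed colimits: those of $\Ind(\bJ)$ remain colimits in $\bC$, and a directed diagram which reaches $*$ consists of isomorphisms from there on. Extend the Yoneda embedding to $\bI\to\bC$ by sending $a,b$ to $*$, the arrows from $\bJ$ to $a$ to the constant $0$, and those to $b$ to the constant $1$. A cocone would give $g_a,g_b\in G$ with $g_a=g_b+1$ on all of $\omega_1$, which is impossible.
\end{example}

\section{Ladders}\label{sec:ladders}

This section proves (iii)$\Leftrightarrow$(iv) in Theorem~\ref{thm:aec}.

\begin{definition}\label{def:ladder}
A \defn{ladder} in a poset consists of regions $U_q,V_q$ for $q\in\mathbb Q$, with $U_q$ increasing and $V_q$ decreasing in $q$, such that
\[
U_q\cap V_p\ne\emptyset\iff p<q.
\]
\end{definition}

\begin{lemma}\label{lem:noladder}
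A transfinite forest has no ladder.
\end{lemma}
\begin{proof}
We induct on its construction. In a directed poset any two regions meet, so there is no ladder. Suppose $P$ has a ladder, and a gluing sequence $(D_\xi)$ whose terms have none.

Say that a convex set $D$ \emph{spans} $(a,b)$, where $a<b$, if it meets $U_a$ and $V_b$. By Lemma~\ref{lem:convex}(b), it then meets $U_q\cap V_p$ whenever $a<p<q<b$. So the traces of the regions indexed by $\mathbb Q\cap(a,b)\cong\mathbb Q$ form a ladder in $D$. Hence no $D_\xi$ spans an interval.

Let $\xi$ be least such that $D_{\le\xi}$ spans some $(a,b)$. Then $D_{<\xi}$ spans no interval. Choose $a<p_1<q_1<p_2<q_2<p_3<q_3<b$. One of $D_{<\xi}$ and $D_\xi$ meets $U_{q_k}\cap V_{p_k}$ for two indices $k<l$, and so spans $(q_k,p_l)$. This is a contradiction.
\end{proof}

For the rest of the section, let $P$ be unicoherent, and suppose that compatible pairs have joins. Convex subsets inherit these assumptions. Every clique is subdirected: its nonempty finite subsets are bounded by Lemma~\ref{lem:uni}(a), and their joins form a directed set. By Lemma~\ref{lem:boundary}(b), the convex sets are the downsets closed under induced paths and joins of compatible pairs. So every $X\subseteq P$ has a convex hull $\langle X\rangle$.

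Call a convex set \defn{wild} if it is not a transfinite forest. A convex set containing a wild set is wild, by Corollary~\ref{cor:closure}(a). Every wild set has a finite subset with wild hull: take a subset of least size with wild hull, and if it is infinite, write it as the union of a chain of smaller sets, contradicting Corollary~\ref{cor:closure}(c).

\begin{lemma}\label{lem:split}
Every wild set is the union of two wild sets whose intersection is an ideal.
\end{lemma}
\begin{proof}
We may assume that the wild set is $P$. By Corollary~\ref{cor:closure}(c) and Zorn's lemma, there is a maximal convex transfinite forest $A\subsetneq P$. Let $E$ be a component of $P\setminus A$. By maximality and Lemma~\ref{lem:boundary}(d), every convex $D$ with $\partial E\subsetneq D\subseteq\dn E$ is wild. So $\dn E$ is wild, and no ideal containing $\partial E$ meets $E$. As cliques are subdirected, each element of $E$ is incompatible with some element of $\partial E$.

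Choose a finite $X\subseteq\dn E$ with wild hull, and a finite connected $S\subseteq E$ with $X\subseteq\dn S$. Since $\partial E$ is directed, some $s\in\partial E$ is incompatible with every element of $S$. The downset $N=\dn\up s$ contains $\partial E$, meets $E$, and misses $S$. So the component $E'$ of $P\setminus N$ containing $S$ is a proper subset of $E$.

Any $a,b\in\partial E'$ are compatible, by Lemma~\ref{lem:uni}(c) applied to $E'$ and $\up s$. By Lemma~\ref{lem:uni}(a) they have an upper bound in $\up s$, hence outside $E'$. By Lemma~\ref{lem:uni}(b), $\partial E'$ is therefore an ideal. The convex sets $P\setminus E'$ and $\dn E'$ cover $P$ and meet in this ideal. The first properly contains $A$ and the second contains $X$, so both are wild.
\end{proof}

\begin{proposition}\label{prop:ladder}
If $P$ is wild, then it has a ladder.
\end{proposition}
\begin{proof}
Let $n$ be least such that the hull of some union of $n$ ideals is wild; thus $2\le n<\omega$. Let $D$ be any such wild hull, and split it as $B\cup C$ by Lemma~\ref{lem:split}, with $R=B\cap C$. Each of the $n$ ideals lies in $B$ or in $C$. Assign $k$ of them to $B$ and $n-k$ to $C$ accordingly.

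Let $B'\subseteq B$ be the hull of $R$ and the ideals assigned to $B$. The components of $D\setminus(B'\cup C)=B\setminus B'$ have ideals as boundaries, so $B'\cup C$ is convex. It contains all $n$ ideals, so it equals $D$, and $B'=B$. Thus $k+1\ge n$, and symmetrically $n-k+1\ge n$. Hence $n=2$ and $k=1$. We have shown that there is a wild set $\langle Q\cup Q'\rangle$ with $Q,Q'$ ideals, and that each such set is the union of two wild sets $\langle Q\cup R\rangle$ and $\langle R\cup Q'\rangle$ meeting in an ideal $R$.

By Lemma~\ref{lem:convex}(b), a ladder in a convex subset gives a ladder in $P$ on taking upward closures. So we may assume $P=\langle Q_0\cup Q_1\rangle$ for ideals $Q_0,Q_1$. Repeated splitting gives ideals $Q_t$ for all dyadic $t\in[0,1]$ such that, for each $m$, the sets
\[
D_{m,j}=\langle Q_{j/2^m}\cup Q_{(j+1)/2^m}\rangle\qquad(0\le j<2^m)
\]
are wild and cover $P$. For $t=j/2^m\in(0,1)$, put $L_t=\bigcup_{i<j}D_{m,i}$ and $R_t=\bigcup_{i\ge j}D_{m,i}$; these do not depend on $m$. Put also $L_0=Q_0$, $R_1=Q_1$ and $R_0=L_1=P$.

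Then $L_t\cap R_t=Q_t$, by induction on $m$. Indeed, suppose $t$ arises by splitting $\langle Q_p\cup Q_q\rangle$ into $B$ and $C$. Then $L_t=L_p\cup B$ and $R_t=C\cup R_q$, while $L_p\cap R_t\subseteq Q_p\subseteq B$ and $L_t\cap R_q\subseteq Q_q\subseteq C$. So $L_t\cap R_t=B\cap C$.

For dyadic $t\in(0,1)$, let $U_t=P\setminus R_t$ and $V_t=P\setminus L_t$. These upsets partition $P\setminus Q_t$, and they are nonempty because $L_t$ and $R_t$ contain wild sets. Each component of $P\setminus Q_t$ has convex complement, so it meets $Q_0\cup Q_1$. As each of $Q_0\setminus Q_t$ and $Q_1\setminus Q_t$ is directed or empty, there are at most two components. So $U_t$ and $V_t$ are regions.

Clearly $U_t$ increases, $V_t$ decreases, and $U_q\cap V_p=\emptyset$ for $q\le p$. For $p<q$, choose a wild set $D=D_{m,j}\subseteq R_p\cap L_q$. If $D$ missed $U_q\cap V_p$, it would be the union of $D\cap Q_p$ and $D\cap Q_q$. These two sets and their intersection are ideals, by closure under joins, so $D$ would not be wild. Hence $U_q\cap V_p\ne\emptyset$. The dyadic rationals in $(0,1)$ have the order type of $\mathbb Q$, so we have a ladder.
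\end{proof}

Together with Lemma~\ref{lem:noladder} and (iii)$\Leftrightarrow$(v) in Theorem~\ref{thm:local}, this completes the proof of Theorem~\ref{thm:aec}. Without the assumption on joins, we have shown only that (iv) is necessary.

\section{Definability}\label{sec:def}

For a linear order $L$, let $\Int(L)$ be the poset of intervals $[a,b]$, with $a\le b$ in $L$, under reverse inclusion. Recall that $L$ is \defn{scattered} if $\mathbb Q$ does not embed in it.

\begin{proposition}\label{prop:int}
$\Int(L)$ is upward-simply-connected. It is a transfinite forest iff $L$ is scattered.
\end{proposition}
\begin{proof}
Two intervals are compatible iff they meet, and then their intersection is their join. Let $U$ be a region and let $a<b$ lie in $\bigcup U$. A zigzag from $[a,a]$ to $[b,b]$ gives a finite sequence of points from $a$ to $b$ in which consecutive points lie in a common member of $U$. Sorting those that lie in $[a,b]$ gives a subdivision $a=c_0<\dots<c_n=b$ with all $[c_k,c_{k+1}]\in U$. In particular, $\bigcup U$ is order-convex in $L$. Common refinements of such subdivisions show that the intersection of two regions is connected or empty. So $\Int(L)$ is upward-simply-connected by Theorem~\ref{thm:local}.

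If $\mathbb Q\subseteq L$, we obtain a ladder by letting $U_q$ consist of the intervals strictly to the left of $q$, and $V_q$ of those strictly to the right. Conversely, suppose there is a ladder. Choose rationals $p_t<q_t$ for $t\in\mathbb Q$ with $q_t<p_u$ whenever $t<u$, and choose $x_t\in L$ with $[x_t,x_t]\in U_{q_t}\cap V_{p_t}$. For $t<u<v$, the set $\bigcup U_{q_u}$ contains $x_t,x_u$ but not $x_v$, and $\bigcup V_{p_u}$ contains $x_u,x_v$ but not $x_t$. So $x_u$ lies strictly between $x_t$ and $x_v$. Hence $t\mapsto x_t$ is strictly increasing or strictly decreasing, and $L$ is not scattered. Now apply Theorem~\ref{thm:aec}.
\end{proof}

\begin{corollary}
There is an AEC with the AP, the JEP and L\"owenheim--Skolem number $\aleph_0$, containing a countable diagram of countable models whose shape is upward-simply-connected but which has no cocone.
\end{corollary}
\begin{proof}
Take $P=\Int(\mathbb Q)$ and the diagram $p\mapsto\dn p$ in $\cK_P$.
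\end{proof}

For finite shapes, the conditions in our three theorems coincide and are decidable \cite[\S6]{Ch}. For countable shapes they differ even in complexity.

\begin{corollary}
In the space of partial orders on $\mathbb N$, the conditions of Theorems~\ref{thm:general} and~\ref{thm:local} define Borel sets. Those of Theorem~\ref{thm:aec} do not.
\end{corollary}
\begin{proof}
Condition (iv) of Theorem~\ref{thm:general} is visibly Borel. So is unicoherence, since it need only be tested on regions generated by finite zigzags. On the other hand, $L\mapsto\Int(L)$ can be coded as a Borel map from linear orders on $\mathbb N$ to partial orders on $\mathbb N$, and the scattered linear orders form a complete coanalytic set \cite[\S33.A]{K}. Apply Proposition~\ref{prop:int}.
\end{proof}

\end{document}
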